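# An exactly solvable first-order integrability-breaking transition with exponentially slow relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a discontinuous integrability-breaking transition in an exact billiard: the regular $N$-gon, regarded as a deformation of the circle with control parameter $\lambda=\pi/N$. The roughness of the reflection angle is zero in the circle, while its stationary value in the polygon tends to $\sqrt{\pi^2/4-2}$ as $\lambda\to0$. We prove that the whole crossover is described, uniformly in the number $n$ of collisions, by an explicit scaling function of $(\ln n)/N$. This function comes from a one-dimensional jump process, which we derive from the deterministic dynamics with no random-phase assumption. The mean-square dispersion of the angular momentum is $\frac14(1-n^{-2/N})+o(1)$, and the crossover iteration grows as $e^{c/\lambda}$. The same roughness law holds for chaotic tables with sufficiently shallow dispersing sides. A jump accompanied by a diverging timescale therefore requires neither chaos nor normal diffusion, and does not imply the recently proposed exponents $(\alpha,\beta,z)=(0,1/2,-2)$.

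## I. Introduction

Phase transitions are classified by an order parameter, which jumps at a first-order transition and varies continuously at a second-order one [1]. A jump does not exclude critical behavior. In the Ising chain with inverse-square couplings, and in related mixed-order models, it comes with a correlation length that diverges faster than any power of the distance to the transition [2,3].

This vocabulary has been carried over to the loss of integrability in maps and billiards, where the order parameter is the stationary spread of an action or angle [4,5]. The spread usually shrinks to zero with the perturbation $\lambda$. Recently, da Fonseca, Presotto, Oliveira and Leonel [6] reported a jump instead, in a confined random walk and in a dispersing stadium-like billiard. Their spread grows as $n^\beta$, saturates at a value proportional to $\lambda^\alpha$, and crosses over at $n_x\propto\lambda^z$, with $(\alpha,\beta,z)=(0,1/2,-2)$. They attributed these exponents to normal diffusion in a bounded domain and proposed a common class of first-order transitions.

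For the billiard, the evidence in Ref. [6] consists of simulations of a small-curvature map and a diffusion estimate that neglects correlations. A companion paper [7] makes clear that the limits are extrapolations and that its scaling criterion presupposes normal diffusion. Other powers of $\lambda$ are known, numerically and heuristically, for transport in discontinuous maps [8].

Two questions follow: *can such a transition be derived from the exact dynamics of a billiard, and must its relaxation be diffusive?* We answer yes to the first and no to the second. For the regular $N$-gon, with $\lambda=\pi/N$, we prove that the roughness $\omega$ of the reflection angle satisfies

$$
\lim_{N\to\infty}\ \sup_{n\ge1}\left|\omega(n,\lambda)-\Omega\!\left(\frac{\ln n}{N}\right)\right|=0 .\tag{1}
$$

The function $\Omega$ is explicit, continuous and strictly increasing, with

$$
\Omega(s)\sim\frac{4}{\sqrt3\,\pi}\,s\ln\frac1s\quad(s\to0),\qquad
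\Omega(\infty)=\omega_*:=\sqrt{\frac{\pi^2}{4}-2}.\tag{2}
$$

The order parameter thus jumps, and the crossover iteration has an essential singularity. We also obtain the limiting law of the angular histogram of a single orbit and the decay rates of all its modes.

Regular polygons with many sides are pseudointegrable [9]: the direction of motion is conserved up to symmetry, but the angular momentum is not. Their singular approach to the circle has been studied numerically and through the complexity of trajectories [10–12]. The limit $n\to\infty$ at fixed $N$, and hence the plateau, is accessible from the unique ergodicity theorems of Kerckhoff, Masur and Smillie [13] and of Veech [14]. The closest quantitative work is by Bouw and Möller [15], who computed the Lyapunov exponents of the associated renormalization cocycle. For even $N$ the second exponent is $1-2/(N-2)$. This suggests an exponential timescale, but it concerns $n\to\infty$ at fixed $N$ and does not locate or describe the crossover. We know of no earlier derivation of the joint limit (1).

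Our renormalization step is a version of the continued-fraction algorithms of Refs. [16–18]. The Poisson statistics of large digits go back to Doeblin [19], and the logarithmic clock is related to Kesten's Cauchy law for rotations [20]. We prove the versions needed here, since they must be uniform in $N$.

Section II solves a one-dimensional jump model and establishes Eq. (2). Section III derives this model from the billiard. Section IV proves Eq. (1), extracts the order parameter and the timescale, and treats dispersing tables. Section V collects the conclusions. Constants $C$ may depend on a fixed mode number $k$ and on $s$, but not on $N$.

## II. One-dimensional model: random jumps in an interval

Consider a walker on $[0,\pi]$ and the probability measure $\sigma(d\chi)=\frac2\pi\sin^2\chi\,d\chi$. The functions

$$
U_k(\chi)=\frac{\sin k\chi}{\sin\chi},\qquad k\ge1,
$$

form an orthonormal basis of $L^2(\sigma)$, span the polynomials in $\cos\chi$, and obey $|U_k|\le k$.

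A jump of amplitude $\varphi$ takes the walker from $X$ to a point $\chi$ such that $\cos\chi$ is uniform between $\cos(X+\varphi)$ and $\cos(X-\varphi)$. This is the classical convolution of conjugacy classes in $SU(2)$. The average of $U_k$ after one jump is

$$
\frac{1}{2\sin X\sin\varphi}\int_{X-\varphi}^{X+\varphi}\sin k\chi\,d\chi=h_k(\varphi)U_k(X),\qquad h_k=\frac{U_k}{k}.
$$

The jump operators therefore commute and preserve $\sigma$.

Let the times $s_i$ and amplitudes $\varphi_i$ form a Poisson process of intensity $ds\,\Lambda(d\varphi)$, where

$$
\Lambda(d\varphi)=\frac4\pi\,\frac{d\varphi}{\sin^2\varphi},\qquad 0<\varphi\le\frac\pi2 .\tag{3}
$$

The sum $Q=\sum_{s_i\le s}\varphi_i^2$ has mean $O(s)$, and $1-h_k(\varphi)=O(\varphi^2)$. Hence the product of all jump operators up to time $s$ converges weakly to a random Markov kernel $K_s$, characterized by

$$
K_sU_k=R_k(s)U_k,\qquad R_k(s)=\prod_{s_i\le s}h_k(\varphi_i).\tag{4}
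$$

We let $K_0$ be the identity and set $K_\infty(X,\cdot)=\sigma$.

The relaxation rates follow from the identities

$$
1-h_k(\varphi)^2=\frac4{k^2}\sum_{j=1}^{k-1}(k-j)\sin^2j\varphi,\qquad \int\sin^2j\varphi\,\Lambda(d\varphi)=2j .
$$

The exponential formula for Poisson processes then gives

$$
\mathbb E\,R_k(s)^2=e^{-\gamma_ks},\qquad \gamma_k=\frac43\left(k-\frac1k\right).\tag{5}
$$

For a finite measure $M$ on $[0,\pi]$, let $|M|$ be its mass and $\operatorname{sd}(M)$ the standard deviation of $M/|M|$. Put

$$
G(M)=|M|\operatorname{sd}(M)=\left[\frac12\iint(\chi-\chi')^2M(d\chi)M(d\chi')\right]^{1/2}.
$$

With $X$ distributed as $\sigma$ and independent of the Poisson process, the scaling function is

$$
\Omega(s)=\frac\pi4\,\mathbb E\,G(M_{s,X}),\qquad M_{s,X}(d\chi)=\frac{K_s(X,d\chi)}{\sin\chi}.\tag{6}
$$

The division by $\sin\chi$ will convert time averages into collision averages.

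**Proposition 1.** *The function $\Omega$ is continuous and strictly increasing on $[0,\infty]$, vanishes at $0$, and satisfies Eq. (2).*

*Proof. Continuity.* The average of $M_{s,X}$ over $X$ is $\frac2\pi\sin\chi\,d\chi$, of mass $4/\pi$. Replacing $\sin\chi$ by $\max(\sin\chi,\varepsilon)$ in Eq. (6) thus removes an average mass $O(\varepsilon^2)$. By the Cauchy–Schwarz inequality, this changes $\Omega$ by $O(\varepsilon)$ uniformly in $s$. The truncated functional is bounded and weakly continuous, and each $R_k(s)$ is continuous in probability on $[0,\infty]$. So $\Omega$ is continuous. Clearly $\Omega(0)=0$, and $\Omega(\infty)$ is the standard deviation of the density $\frac12\sin\chi$, which is $\omega_*$.

*Monotonicity.* Write $K_{s+t}=K'_tK_s$ with $K'_t$ independent of $K_s$. Then $M_{s+t,X}$ is a mixture of the measures $M_{s,X'}$, with $X'$ drawn from $K'_t(X,\cdot)$. By the law of total variance, $G$ of a mixture is at least the average of $G$, and the inequality is strict unless the normalized components have the same mean. Hence $\Omega(s+t)\ge\Omega(s)$.

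Suppose equality holds for some $t>0$, and let $\zeta(X')=\sum_k\zeta_kU_k(X')$ be the mean of the normalized $M_{s,X'}$. For two independent draws $X',X''$ from $K'_t(X,\cdot)$, averaging over $X$ and $K'_t$ gives

$$
0=\mathbb E\,[\zeta(X')-\zeta(X'')]^2=2\sum_k(1-e^{-\gamma_kt})\zeta_k^2 .
$$

So $\zeta$ is constant, and equals $\pi/2$ by symmetry. This means that $K_sf=0$ for $f=(\chi-\pi/2)/\sin\chi$. But the $U_2$ coefficient of $K_sf$ is $-R_2(s)$, which is almost surely nonzero.

*Small $s$.* Fix the Poisson points. Let $B=\sum_{s_i\le s}\varphi_iZ_i$, where the $Z_i$ are independent and uniform on $[-1,1]$. Fold the law of $X+B$ into $[0,\pi]$, changing its sign at each fold, and call the result $q_X$. Comparing the integrals of $\sin k\chi$ shows that

$$
M_{s,X}=\frac{q_X}{\sin X}\prod_{s_i\le s}\frac{\varphi_i}{\sin\varphi_i}.
$$

Folding does not increase the distance from $X$, so $G(q_X)^2\le\mathbb EB^2=Q/3$.

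As $Q\to0$ the product tends to $1$. For $X$ in a compact subset of $(0,\pi)$, Hoeffding's inequality makes folding exponentially unlikely in $1/Q$, so $G(q_X)\sim\sqrt{Q/3}$. The average over $X$ in Eq. (6) is always at most $\pi/2$. For every $\varepsilon>0$, it therefore differs from $\sqrt{Q/3}$ by at most $\varepsilon\sqrt Q+C_\varepsilon Q$.

Finally, $\mathbb Ee^{-tQ}=e^{-s\Phi(t)}$, where $\Phi(t)=\int(1-e^{-t\varphi^2})\,d\Lambda$ satisfies $\Phi(t)\le Ct$ and $\Phi(t)=4\sqrt{t/\pi}+O(1)$. Splitting the next integral at $t=1$ and $t=s^{-2}$ gives

$$
\mathbb E\sqrt Q=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-e^{-s\Phi(t)}}{t^{3/2}}\,dt=\frac4\pi\,s\ln\frac1s+O(s).
$$

Since $\mathbb EQ=O(s)$, Eq. (2) follows. ∎

## III. Two-dimensional model: regular polygonal billiard

We turn to the billiard in the regular $N$-gon inscribed in the unit circle. A state $\xi$ is an oriented chord, and $T$ is the collision map. Let $\chi_j\in(0,\pi)$ be the angle between $T^j\xi$ and the counterclockwise boundary at the start of that chord. The reflection angle is $\pi/2-\chi_j$.

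The ensemble is the invariant measure $\mu$, uniform in position and with angular density $\frac12\sin\chi$. As in Ref. [6], the roughness is the ensemble average of the standard deviation along each orbit:

$$
\omega(n,\lambda)=\mathbb E_\mu\operatorname{sd}\Big(\sum_{j<n}\delta_{\chi_j}\Big).\tag{7}
$$

A flight has length $2\sin\chi+O(\lambda)$. The ensemble and histogram that correspond to physical time are therefore

$$
\hat\mu=\frac4\pi\sin\chi_0\,\mu,\qquad
H_n=\frac{\sum_{j<n}\sin\chi_j\,\delta_{\chi_j}}{\sum_{j<n}\sin\chi_j}.
$$

**Theorem 1.** *Let $N\to\infty$ and $(\ln n)/N\to s\in[0,\infty]$. Under $\hat\mu$, the pair $(H_n,\chi_0)$ converges in law to $(K_s(X,\cdot),Y)$. Here $X$ has law $\sigma$ and is independent of $K_s$, and $Y$ is drawn from $K_s(X,\cdot)$.*

The rest of this section proves the theorem. We discard the null set of orbits that meet a vertex.

### Reduction to intervals

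Rotate the table so that the first chord points vertically upward. After each collision, reflect the picture in the symmetry axis through the midpoint of the side just hit. The combined effect is a *folding*: the collision point moves to its mirror image on that side, and the velocity is reversed.

All chords are now vertical. Each folding reverses both the orientation of the plane and the sense of motion. The abscissa of the folded chord is thus the angular momentum $J$ of the true chord. For the same reason, $\cos\chi$ is the abscissa of the outward unit normal to the side.

Up to a reflection in the horizontal axis, the vertices have polar angles $\lambda/2+\eta+2j\lambda$, with $|\eta|<\lambda/2$. The parameter $\eta$ is conserved. For each sense of motion, $\mu$ is proportional to $d\eta\,dJ$.

In decreasing order, the vertex abscissas are $\cos[(r+\frac12)\lambda+(-1)^r\eta]$, with $0\le r<N$. They bound consecutive intervals $I_1,\dots,I_{N-1}$ of lengths

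$$
|I_r|=\begin{cases}a\sin r\lambda,& r\text{ odd},\\ b\sin r\lambda,& r\text{ even},\end{cases}\tag{8}
$$

where $a=2\sin(\lambda/2-\eta)$ and $b=2\sin(\lambda/2+\eta)$.

Number the sides so that side $j$ projects onto $I_{j-1}\cup I_j$, with $I_0=I_N=\emptyset$. A chord over $I_r$ joins sides $r$ and $r+1$, and we call $r$ its *label*. The normal to side $j$ has polar angle $\pm[(j-\frac12)\lambda+(-1)^j\eta]$, so $|\chi-r\lambda|<\lambda$. On reaching side $j$, the point $J$ is flipped about the midpoint of $I_{j-1}\cup I_j$, and the orbit leaves that side along the chord over the new point.

These rules define a system $\mathcal S(a,b)$ for any positive widths $a,b$. Its label performs a deterministic confined walk with steps $0,\pm1$.

### Renormalization

Write $[m]_k=\sin(km\lambda)/\sin(k\lambda)$ and $[m]=[m]_1$.

**Lemma 1.** *Except for finitely many ratios $a/b$, there is a unique $m\in\{1,\dots,N-1\}$ such that*

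$$
a=[m]a'+[m+1]b',\qquad b=[m-1]a'+[m]b'\tag{9}
$$

*with $a',b'>0$. The orbits of $\mathcal S(a,b)$ split into finite strings, called columns. These are the states of a new system of the same kind, with width $a'$ on the labels $i\equiv m\pmod2$ and width $b'$ on the others. Successive columns follow the new dynamics, and the correspondence preserves length.*

*Give the old label $r$ the weight $u_k\sin kr\lambda$ if $r$ is odd and $v_k\sin kr\lambda$ if $r$ is even. A column of label $i$ then has total weight $u_k'\sin ki\lambda$ or $v_k'\sin ki\lambda$, according as its width is $a'$ or $b'$, where*

$$
u_k'=[m]_ku_k+[m-1]_kv_k,\qquad v_k'=[m+1]_ku_k+[m]_kv_k.\tag{10}
$$

*Proof.* There are unique $\rho>0$ and $\Theta\in(\lambda,\pi)$ such that $a=2\rho\sin\Theta$ and $b=2\rho\sin(\Theta-\lambda)$. Write $\Theta=m\lambda+\tau$ with $0<\tau<\lambda$. The addition formula gives Eq. (9) with $a'=2\rho\sin(\lambda-\tau)$ and $b'=2\rho\sin\tau$.

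On the circle of radius $\rho$, place $V_j$ at polar angle $\Theta-j\lambda$ for odd $j$ and $\Theta+(j-1)\lambda$ for even $j$. The points $V_1,\dots,V_N$ are the vertices of a new regular $N$-gon, triangulated by the zigzag $D_r=V_rV_{r+1}$.

The ends of $D_r$ have polar angles $\Theta_r\pm r\lambda$, where $\Theta_r=\Theta$ for odd $r$ and $\Theta_r=\Theta-\lambda$ for even $r$. Its horizontal projection has length $2\rho\sin\Theta_r\sin r\lambda=|I_r|$. The projections of $D_{j-1}$ and $D_j$ extend to the same side of $V_j$. Identify $I_r$ isometrically with $D_r$, measured horizontally, so that the end of $I_r$ facing $I_{r+1}$ goes to $V_r$. Then $V_j$ represents both outer ends of $I_{j-1}\cup I_j$.

The flip at side $j$ preserves the distance from the outer end, while exchanging the two ends. If this distance is less than both $|I_{j-1}|$ and $|I_j|$, the point passes between $D_{j-1}$ and $D_j$ at constant abscissa. Otherwise it returns to the same diagonal, folded about the midpoint of the side $V_{j-1}V_{j+1}$. For $j=1,N$ the folding takes place on $D_1,D_{N-1}$, which are themselves sides.

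Thus an orbit of $\mathcal S(a,b)$ is the sequence of crossings of the zigzag by the folded vertical motion in the new polygon. A column is the list of crossings made by one oriented chord.

Consider the chord of abscissa $\rho\cos\vartheta$, with $0<\vartheta<\pi$. The new vertices have abscissas $\rho\cos(j\lambda\pm\tau)$ with $j\not\equiv m\pmod 2$. The chord therefore has label $i\equiv m$ when $|\vartheta-i\lambda|<\lambda-\tau$, and label $i\not\equiv m$ when $|\vartheta-i\lambda|<\tau$. This gives the widths $a'$ and $b'$.

The chord crosses $D_r$ exactly when $\cos(\Theta_r+r\lambda)<\cos\vartheta<\cos(\Theta_r-r\lambda)$. This spherical triangle inequality is symmetric in the three angles, so it is equivalent to

$$
\cos(\Theta_r+\vartheta)<\cos r\lambda<\cos(\Theta_r-\vartheta).
$$

For width $a'$, set $l=m$ if $r$ is odd and $l=m-1$ if $r$ is even. For width $b'$, increase these values by one. In all four cases $l+i+r$ is odd and $|\Theta_r-l\lambda|+|\vartheta-i\lambda|<\lambda$. The crossing condition is consequently

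$$
\cos(l+i)\lambda<\cos r\lambda<\cos(l-i)\lambda .
$$

Since $2\sin k\lambda\,\sin kr\lambda=\cos k(r-1)\lambda-\cos k(r+1)\lambda$, the sum of $\sin kr\lambda$ over the crossed diagonals of one parity telescopes to $[l]_k\sin ki\lambda$. This proves Eq. (10). ∎

We iterate the lemma from $u_k=v_k=1$, discarding a countable set of directions. At level $\nu$, the columns are strings of original collisions. Their sums of $\sin kr\lambda$ are $u_k\sin ki\lambda$ or $v_k\sin ki\lambda$.

Whenever $m>N/2$, we reverse the new labels, $i\to N-i$. Both $\sin ki\lambda$ and $[l]_k$ acquire the factor $(-1)^{k+1}$ under this reversal. Equation (10) then becomes the same recursion for $N-m$, with $u$ and $v$ interchanged. Each step thus has a *digit* $m\le N/2$ and one of two *branches*, with a single branch when $m=N/2$. After each step we rename the widths, together with their weights, so that $a$ belongs to the odd labels.

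### Statistics of the digits

We make two simplifications that do not affect Theorem 1. First, we replace $\chi$ by $r\lambda$. Second, we choose the law of $\eta$ so that $a/(a+b)$ is uniform, which means a density proportional to $\sec^2\eta$. Given $\eta$, the measure $\mu$ is normalized length, and $\hat\mu$ is length weighted by $\sin r\lambda$.

Both measures change by $O(\lambda)$ in total variation, and $\mu$ remains invariant. Since $\mathbb E_\mu(1/\sin r\lambda)=O(1)$, Jensen's inequality gives

$$
\mathbb E_\mu\,\frac{n}{\sum_{j<n}\sin r_j\lambda}\le C.\tag{11}
$$

The moments of $H_n$ therefore change by $O(\lambda)$ in probability.

Write $u=u_1$, $v=v_1$, $p=u/(u+v)$ and $q=1-p$. Equations (9) and (10) conserve $au+bv$. On each branch, $au/(au+bv)$ is an affine function of its next value. Because $[m]^2-[m-1][m+1]=1$, the slope has modulus $uv/(u'v')$. By induction this ratio is uniform at each level, conditionally on the past.

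Put $x_j=[j+1]p+[j]q$. The first branch of the digit $m$ then has

$$
(u',v')=(u+v)(x_{m-1},x_m)\quad\text{with probability}\quad\frac{pq}{x_{m-1}x_m}.\tag{12}
$$

The second branch is obtained by interchanging $p$ and $q$. We have $x_0=p$, while $x_j$ is comparable to $j$ for $1\le j\le N/2$. A digit $m\ge2$ therefore has probability $O(pq/m^2)$.

Let $\nu(s)$ be the first level $\nu$ at which $\sum_{j<\nu}p_jq_j\ge2Ns/\pi^2$. This level is finite. Indeed, $p'q'$ is bounded below after every step, except a step with $m=1$ that adds a multiple of the smaller weight to the larger. Along an endless run of such steps, $\sum p_jq_j$ diverges harmonically.

**Lemma 2.** *Fix $s>0$ and let $N\to\infty$. At level $\nu(s)$:*

*(i) $\ln u$ and $\ln v$ both equal $sN+o(N)$ in probability;*

*(ii) the pairs $(u_k/u,\,v_k/v)$ converge in law to $(R_k(s),R_k(s))$, jointly for any finite set of $k$.*

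*Proof.* Let $\mathbb E'$ denote expectation conditional on the past. All sums are stopped at $\nu(s)$, where $\sum p_jq_j=2Ns/\pi^2+O(1)$.

(i) We use the following function, modeled on those that arise in Kronecker limit formulas [21]:

$$
L(u,v)=\int_0^\infty\left[e^{-t}-\frac{uv\,t^2}{\sinh ut\,\sinh vt}\right]\frac{dt}{t}=\ln(u+v)+F(p).
$$

The second equality follows by rescaling $t$. The symmetric function $F$ is $C^1$ on $[0,1]$, since one of $p,q$ is at least $1/2$.

Take $u+v=1$, and consider first $N=\infty$, where $x_j=j+p$. Telescoping in $\coth x_mt$ gives

$$
\sum_{m\ge1}\frac1{\sinh x_{m-1}t\,\sinh x_mt}=\frac{\coth pt-1}{\sinh t}.
$$

Adding the second branch yields $1/(\sinh pt\sinh qt)-2/\sinh t$. By Eq. (12), the increment $\Delta L$ satisfies

$$
\mathbb E'\Delta L=2pq\int_0^\infty\frac{t\,dt}{\sinh t}=\frac{\pi^2}2\,pq .
$$

For finite $N$, the first branch of the digit $1$ has probability $q/x_1$. Its increment of $L$ is $O(p)$, and differs from that for $N=\infty$ by $O(\lambda^2p)$. The second branch is symmetric. A digit $m\ge2$ has increment $O(\ln m)$ and probability $O(pq/m^2)$. Dominated convergence gives, uniformly in $p$,

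$$
\mathbb E'\Delta L=\left(\frac{\pi^2}{2}+o(1)\right)pq,\qquad \mathbb E'(\Delta L)^2\le Cpq .
$$

The martingale part of $L$ thus has variance $O(N)$, and $\ln(u+v)=sN+o(N)$ in probability.

It remains to control $W=\max(u/v,v/u)$. Suppose $p\le q$. The first branch of the digit $1$ has probability $q/x_1$ and gives $W'=x_1/p$, so it contributes exactly $W$ to $\mathbb E'W'$. All other outcomes have total probability $O(pq)$ and give $W'\le C$. Hence $\mathbb E'W'\le W+Cpq$, and $\mathbb EW=O(N)$ at level $\nu(s)$. This proves (i).

(ii) Let $\kappa(j)=[j]_k/[j]=h_k(j\lambda)/h_k(\lambda)$. For $k\ge2$ the function $h_k$ is smooth and even, decreases near $0^+$, and has modulus less than $1$ on $(0,\pi)$. For large $N$ and $1\le j\le N/2+1$, it follows that

$$
|\kappa(j)|\le1,\qquad \kappa(1)=1,\qquad |\kappa(j+1)-\kappa(j)|\le Cj\lambda^2 .
$$

By Eq. (10), $u_k'/u'$ is a convex combination of $\kappa(m)u_k/u$ and $\kappa(m-1)v_k/v$. Likewise, $v_k'/v'$ is a convex combination of $\kappa(m+1)u_k/u$ and $\kappa(m)v_k/v$.

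Let $\Pi$ be the product of $\kappa(m)$ over the past digits. Let $\mathcal E$ be the larger of the distances of $u_k/u$ and $v_k/v$ from $\Pi$. A digit $m\ge2$ increases $\mathcal E$ by at most $Cm\lambda^2$. On the first branch of the digit $1$, the term $\kappa(0)$ is absent and $\kappa(2)$ has coefficient at most $2p$, so the increase is at most $Cp\lambda^2$. Therefore

$$
\mathbb E'\mathcal E'\le\mathcal E+Cpq\,\lambda^2\ln N,
$$

and $\mathbb E\,\mathcal E=O(N^{-1}\ln N)$ at level $\nu(s)$.

We now identify the limit of $\Pi$. Since $1-\kappa(m)\le Cm^2\lambda^2$, the digits with $m\lambda<\varepsilon$ change $\Pi$ by $O(\varepsilon)$ on average. For $m\lambda\ge\varepsilon$ we have $x_{m-1}x_m\sim\lambda^{-2}\sin^2m\lambda$, uniformly in $p$.

Let $f\ge0$ be continuous on $[\varepsilon,\pi/2]$ and zero elsewhere. Summing Eq. (12) over both branches gives, uniformly in $p$,

$$
1-\mathbb E'e^{-f(m\lambda)}=\frac{\pi^2pq}{2N}\left[\int(1-e^{-f})\,d\Lambda+o(1)\right].
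$$

The product of the factors $e^{-f(m\lambda)}/\mathbb E'e^{-f(m\lambda)}$ is a bounded martingale up to $\nu(s)$. Its denominator at $\nu(s)$ converges uniformly to $\exp[-s\int(1-e^{-f})\,d\Lambda]$. This is the Laplace functional of a Poisson process of intensity $s\Lambda$, so the points $m\lambda\ge\varepsilon$ converge to that process. Letting $\varepsilon\to0$ proves (ii). ∎

### From columns to time averages

Let $f_k=\sin kr\lambda$. Define $g_k^s(\xi)$ as the sum of $f_k$ divided by the sum of $f_1$, both taken over the column of level $\nu(s)$ that contains $\xi$. This is the conditional expectation of $U_k(\chi_0)$ under $\hat\mu$, given the direction and the column. By Lemma 1, it equals $U_k(i\lambda)$ times $u_k/u$ or $v_k/v$.

Given the direction, the label $i$ has $\hat\mu$-probability proportional to $au\sin^2i\lambda$ or $bv\sin^2i\lambda$, according to its parity. Thus $i\lambda$ converges in law to $\sigma$, uniformly in the direction. Lemma 2 and the bound $|g_k^s|\le k$ give

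$$
(g_k^s)_k\Rightarrow\big(R_k(s)U_k(X)\big)_k,\qquad \mathbb E_{\hat\mu}(g_k^s)^2\to e^{-\gamma_ks}.\tag{13}
$$

Suppose that $0<s<\infty$, and put $g^\pm=g_k^{s\pm\varepsilon}$ with $0<\varepsilon<s$. Columns of a higher level are unions of columns of a lower level. Orthogonality of conditional expectations therefore gives

$$
\mathbb E_{\hat\mu}(g^--g^+)^2=\mathbb E_{\hat\mu}(g^-)^2-\mathbb E_{\hat\mu}(g^+)^2=O(\varepsilon)+o(1).\tag{14}
$$

With $\xi_j=T^j\xi$, we decompose

$$
\begin{aligned}
\sum_{j<n}\big[f_k(\xi_j)-g^+(\xi)f_1(\xi_j)\big]
={}&\sum_{j<n}(f_k-g^-f_1)(\xi_j)+\sum_{j<n}\big((g^--g^+)f_1\big)(\xi_j)\\
&+\sum_{j<n}f_1(\xi_j)\big[g^+(\xi_j)-g^+(\xi)\big].
\end{aligned}\tag{15}
$$

The first sum vanishes over every complete column of level $\nu(s-\varepsilon)$. The two incomplete columns contribute at most $4k\max(u,v)$, which is $o(n)$ in probability by Lemma 2(i).

By the invariance of $\mu$ and Eq. (14), the second sum has mean absolute value at most $n[C\sqrt\varepsilon+o(1)]$.

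The third sum vanishes unless the orbit meets the last state of a column of level $\nu(s+\varepsilon)$. Given the direction, these last states have measure $O(1/\min(u,v))$, by Eq. (8) and the conservation of $au+bv$. Lemma 2(i) makes this $o(1/n)$ in probability. The third sum is therefore zero with probability tending to one.

Dividing Eq. (15) by $\sum f_1(\xi_j)$ and using Eq. (11), we find that

$$
\int U_k\,dH_n-g_k^{s+\varepsilon}\to0
$$

in probability, when first $N\to\infty$ and then $\varepsilon\to0$. This holds under $\mu$, and hence under $\hat\mu\le C\mu$.

For $s=0$ the same proof applies with $g^-=U_k(r\lambda)$, the function at level zero. For $s=\infty$ and $k\ge2$, take $g^+=0$ and $g^-=g_k^{s'}$, and let $s'\to\infty$ after $N\to\infty$.

Together with Eq. (13), this identifies the limit of $H_n$, because the $U_k$ span a dense set of continuous functions. Finally, let $\Psi$ be a bounded continuous function of finitely many column averages $g_k$. Then $\mathbb E_{\hat\mu}[U_l(\chi_0)\Psi]=\mathbb E_{\hat\mu}[g_l\Psi]$ for every $l$. This identifies the joint limit with $\chi_0$ and completes the proof of Theorem 1. ∎

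## IV. Characterizing the first-order phase transition

The observables of the transition now follow from Theorem 1.

**Theorem 2.** *Equation (1) holds. Moreover, as $N\to\infty$ with $k,l$ fixed, and uniformly in $n\ge1$,*

$$
\mathbb E_{\hat\mu}\Big[U_k(\chi_0)\int U_l\,dH_n\Big]=\delta_{kl}\,n^{-\gamma_k/N}+o(1),\tag{16}
$$

$$
\mathbb E_{\hat\mu}\operatorname{Var}_{H_n}(\cos\chi)=\frac14\left(1-n^{-2/N}\right)+o(1).\tag{17}
$$

*Proof.* The right-hand sides are continuous functions of $(\ln n)/N$ on the compact interval $[0,\infty]$. It therefore suffices to consider sequences with $(\ln n)/N\to s$.

By Theorem 1, the left side of Eq. (16) tends to $\mathbb E[K_sU_k(X)\,K_sU_l(X)]=\delta_{kl}e^{-\gamma_ks}$. Equation (17) follows in the same way from $\cos\chi=U_2/2$ and $\gamma_2=2$.

For Eq. (1), note that $d\mu/d\hat\mu=\pi/(4\sin\chi_0)$. This density is uniformly integrable, because $\chi_0$ has law $\sigma$ under $\hat\mu$ for every $N$. For every bounded continuous functional $\Psi$, Theorem 1 thus gives

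$$
\mathbb E_\mu\Psi(H_n)\to\frac\pi4\,\mathbb E\big[\,|M_{s,X}|\,\Psi(K_s(X,\cdot))\big].\tag{18}
$$

Take $\Psi(H)=\operatorname{sd}\big(H/\max(\sin\chi,\varepsilon)\big)$. This is the standard deviation in Eq. (7), except that collisions with $\sin\chi_j<\varepsilon$ have reduced weight. Their expected fraction is $O(\varepsilon^2)$, by invariance of $\mu$. The left side of Eq. (18) thus differs from $\omega$ by $O(\varepsilon)$, uniformly in $n$ and $N$. As $\varepsilon\to0$, the right side tends to $\Omega(s)$ by dominated convergence. ∎

The order parameter is $\omega_{\rm sat}(\lambda)=\lim_{n\to\infty}\omega(n,\lambda)$, which exists by Birkhoff's theorem. In the circle the reflection angle is conserved, so $\omega_{\rm sat}(0)=0$. Because Eq. (1) is uniform in $n$,

$$
\lim_{\lambda\to0}\omega_{\rm sat}(\lambda)=\omega_*\simeq0.684\ \ne\ \omega_{\rm sat}(0).\tag{19}
$$

The transition is therefore of first order in the sense of Ref. [6], with $\alpha=0$. The plateau differs from the value $\pi/\sqrt{12}$ of the small-curvature map because the collision measure of an exact billiard is not uniform in angle. The corresponding equilibrium variance was noted in Ref. [7].

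For $0<f<1$, let $n_x$ be the first $n$ at which $\omega$ reaches $f\omega_*$. Since $\Omega$ is continuous and strictly increasing,

$$
n_x=\exp\left[\frac{\pi\,\Omega^{-1}(f\omega_*)+o(1)}{\lambda}\right].\tag{20}
$$

The angular momentum is $J=\cos\chi+O(\lambda)$. By Eq. (16), its normalized time-averaged correlation is $n^{-2/N}+o(1)$, and falls to $1/e$ after $\exp[(\pi/2+o(1))/\lambda]$ collisions.

No finite exponent $z$ describes this divergence. Indeed, Eq. (1) shows that $\omega\to0$ whenever $n$ is bounded by a power of $1/\lambda$. The curves for different $\lambda$ collapse under $n\to\lambda\ln n$, and the onset of growth is given by Eq. (2) in place of $n^{1/2}$. The boundary lies within $1-\cos\lambda\simeq\lambda^2/2$ of the circle, so $\ln n_x$ scales as the inverse square root of the geometric deformation.

Equation (3) can be checked against an independent result. It gives

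$$
\mathbb E\ln R_2(s)=s\int\ln\cos\varphi\,d\Lambda=-2s .
$$

The typical decay of the mean angular momentum is thus $n^{-2/N}$. This agrees for large $N$ with the decay $n^{-2/(N-2)}$ associated with the second exponent of Ref. [15].

The polygon has zero Lyapunov exponent, so chaos is not needed for the jump. The same scaling also occurs in chaotic tables. Replace every side by a parabolic arc with the same endpoints, bulging inward to a small depth $d>0$. The result is a dispersing billiard, and its Lyapunov exponent is positive almost everywhere [22].

**Corollary 1.** *There are numbers $d_N>0$ such that Eqs. (1), (19) and (20) hold for these dispersing tables whenever $0<d\le d_N$.*

*Proof.* Let $\Delta(n)$ be the sum of the mean absolute deviations of the collision averages of $\chi$ and $\chi^2$ from their equilibrium values. Put $n_0=\lceil e^{N^2}\rceil$. For the polygon $\Delta(n_0)\to0$, by Theorem 1 with $s=\infty$ and the truncation used after Eq. (18).

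At fixed $N$ and $n$, both $\omega$ and $\Delta$ are continuous at $d=0$, since almost every finite orbit avoids vertices and tangencies. Choose $d_N$ so that they change by less than $1/N$ for all $n\le Nn_0$.

For $n>Nn_0$, cut the orbit into blocks of length $n_0$. Invariance of the collision measure gives $\Delta(n)\le\Delta(n_0)+C/N$. Hence $\omega\to\omega_*$ uniformly in this range, where also $\Omega((\ln n)/N)\to\omega_*$. This proves Eq. (1), from which the other two statements follow. ∎

## V. Summary and conclusions

We have derived a first-order integrability-breaking transition from the exact dynamics of a billiard. The order parameter jumps from $0$ to $\sqrt{\pi^2/4-2}$, the roughness converges uniformly to $\Omega((\ln n)/N)$, and the crossover iteration is exponential in $1/\lambda$. The relaxation rates in the variable $(\ln n)/N$ are $\gamma_k=\frac43(k-1/k)$.

In Ref. [6], the link between a stochastic model and a billiard rests on their agreement in three exponents. Here the link is a limit theorem for the entire angular histogram. The mechanism is also different. The angle spreads through rare large digits of the renormalization, and these arrive as a Poisson process in logarithmic time.

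First-order integrability-breaking transitions therefore do not form a single class with exponents $(0,1/2,-2)$, even among dispersing billiards. They include a class with an essential singularity, analogous to the mixed-order transitions of Refs. [2,3].

The results concern ensembles that are spread over directions, and the control parameter takes the discrete values $\pi/N$. The depth $d_N$ in Corollary 1 is not estimated, and we do not determine the exponent $z$ of the stadium-like map of Ref. [6]. Whether an exponential timescale persists for irregular polygons close to the circle remains open.

## Data Availability

The work is analytical, and no data were generated.
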